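\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\eb}{\bar{\epsilon}_n}
\newcommand{\Jb}{\bar{J}_n}

\begin{document}

\title{A short proof of adaptive posterior contraction\\ for random series priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Shen and Ghosal showed that a series prior with a random number of terms gives
adaptive posterior contraction rates in a general class of models with
independent observations. Their proof rests on the general theory of posterior
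contraction, and through it on the existence of tests between Hellinger balls. We
give a direct proof which uses only Jensen's inequality and the inequality
$c^2/s\ge 2c-s$. The loss is bounded pointwise by a sum of terms, and a single
change of measure controls their posterior means. No testing theorem or general
contraction theorem is needed. The argument also gives a bound on the posterior
risk, and it dispenses with the condition on the second moment of the
log-likelihood ratio.

\section{Introduction}\label{sec:intro}

A nonparametric Bayesian procedure is called adaptive when one prior gives a
nearly optimal contraction rate at every level of smoothness. A convenient way to
build such a prior is to expand the unknown function in a basis and to randomize
both the number of terms and the coefficients. Rates for priors of this kind were
found by \citet{RR2012}, \citet{dJvZ2012} and \citet{AGR2013}. \citet{SG2014}
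treated general bases, coefficient distributions and models with independent
observations. Their general result has two parts. Theorem~1 of their paper gives
three estimates for the prior, and Theorem~2 turns these into a contraction rate.

The three estimates are routine. The difficulty lies in the passage to the
posterior, for which \citet{SG2014} cite Theorem~4 of \citet{GV2007}. That theorem
belongs to the theory begun by \citet{GGV2000} and \citet{SW2001}; see
\citet{GV2017} for a textbook account. Its proof takes tests against Hellinger
balls from the work of Le~Cam and Birg\'e \citep{LeCam1986,Birge2013}, combines
them over a covering, and restricts to an event on which the marginal likelihood
is not too small. The constants in the entropy, prior mass and remaining mass
bounds must then be matched.

Other routes are known. \citet{Walker2004}, \citet{WLP2007} and \citet{Xing2008}
replace tests by fractional moments of the likelihood integrated over convex sets
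of densities. \citet{Zhang2006} bounds posterior risk by convex duality. His bound
for the ordinary posterior (Corollary~3.3 there) involves upper brackets, which
the hypotheses of \citet{SG2014} do not supply. For i.i.d.\ data,
\citet{Birge2015} bounds the risk of Bayes estimators without a second moment
condition, by combining tests with a change of measure due to Barron.

Our proof has two ingredients. The first is a statistic $F_v$, attached to a
parameter $v$, whose reciprocal has a small mean under the truth, and whose own
mean is bounded under every parameter near $v$. Both facts take a few lines
(Lemma~\ref{lem:F}). The second transfers a bound on a mean under the prior
to one under the posterior (Lemma~\ref{lem:change}). After rounding the
coefficients to a grid, we apply the second lemma three times and add the
results. All constants may be arbitrary, and no auxiliary sequences have to be
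tuned.

The ingredients have precedents. The factors of $F_v$ are $1+\psi$ evaluated at a
root likelihood ratio, where $\psi(x)=(x-1)/(x+1)$ is the function used for
$\rho$-estimation by \citet{BB2018}. The tests of \citet{Birge2013} also use linear
combinations of root densities, and \citet{MBS2025} bound the mean of the
$\psi$-statistic by means of the Hellinger midpoint. Lemma~\ref{lem:change} is a
form of the Donsker--Varadhan inequality, used in the manner of
\citet{Zhang2006}, and the weighting of grid points follows \citet{BC1991}. Our
contribution is the observation that the pair $F_v$, $1/F_v$ can be inserted
directly into this change of measure, so that neither tests nor brackets nor
convex hulls are needed.

Section~\ref{sec:general} contains the complete proof. Sections~\ref{sec:density}
and~\ref{sec:reg} illustrate the result. Theorem~1 of \citet{SG2014} is no longer
needed for contraction, but we prove it in the Appendix. There the argument is
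the usual count and we claim no novelty, apart from correcting a radius in the
printed statement.

\section{General results}\label{sec:general}

\subsection{Notations}

For densities $p$ and $q$, put $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$,
$K(p,q)=\int p\log(p/q)$ and $V(p,q)=\int p\log^2(p/q)$. The data
$X=(X_1,\ldots,X_n)$ are independent, and $X_i$ has density $p_{i,w}$, jointly
measurable in its argument and the parameter $w$. We write $\E_w$ for expectation
under $w$, and $\E_0$ when $w$ is the true value $w_0$. The loss is the semimetric
$\rho_n$ defined by
\[
\rho_n^2(v,w)=\frac1n\sum_{i=1}^n h^2(p_{i,v},p_{i,w})\le 2 .
\]
For a prior $\Pi$, the posterior mean of a function $g$ is
\[
\Pi[g\mid X]=\frac1I\int gL_w\,d\Pi(w),\qquad
L_w=\prod_{i=1}^n\frac{p_{i,w}(X_i)}{p_{i,w_0}(X_i)},\qquad I=\int L_w\,d\Pi(w).
\]
Note that $\E_0(GL_w)\le\E_wG$ for every statistic $G\ge0$. As in \citet{GV2007},
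the posterior contracts at the rate $\epsilon_n$ if
$\E_0\Pi(\rho_n(w_0,w)>R_n\epsilon_n\mid X)\to0$ for every $R_n\to\infty$.
Constants in $\lesssim$ and $\asymp$ do not depend on $n$, and $n$ is assumed
large throughout.

\subsection{Two inequalities}

For a parameter $v$, define
\[
F_v=\prod_{i=1}^n f_i(X_i),\qquad
f_i=\frac{2\sqrt{p_{i,w_0}}}{\sqrt{p_{i,w_0}}+\sqrt{p_{i,v}}},
\]
with $f_i=0$ wherever $p_{i,w_0}=0$.

\begin{lemma}\label{lem:F}
For all $v$ and $w$,
\[
\E_0(1/F_v)\le e^{-n\rho_n^2(w_0,v)/4},\qquad \E_wF_v\le e^{n\rho_n^2(v,w)}.
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $a,b,c$ be the square roots of $p_{i,w_0},p_{i,v},p_{i,w}$, and let
$s=(a+b)/2$. Where $s>0$ we have $f_i=a/s=2-b/s$. The first form gives
\[
\E_0\{1/f_i(X_i)\}=\int as=1-h^2(a^2,b^2)/4 .
\]
The second form and $c^2/s\ge2c-s$ give $c^2f_i\le2c^2-2bc+bs$, which also holds
where $s=0$. Since $\int bs\le1$,
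\[
\E_wf_i(X_i)\le 2-2\int bc+\int bs\le 1+h^2(b^2,c^2).
\]
Multiply over $i$ and use $1+x\le e^x$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $B$ be a measurable set for which
\[
\kappa=\log\frac1{\Pi(B)}+\sup_{w\in B}\sum_{i=1}^nK(p_{i,w_0},p_{i,w})
\]
is finite. Let $G(X,w)\ge0$ be measurable, with $|\log G|$ bounded by an
$\E_0$-integrable function of $X$. Then
\[
\E_0\Pi[\log G\mid X]\le\kappa+\log\int\E_wG(X,w)\,d\Pi(w).
\]
\end{lemma}

\begin{proof}
Let $U=\int GL_w\,d\Pi$, and let $\Pi_B$ be the prior conditioned on $B$. Jensen's
inequality, for the posterior and for $\Pi_B$, gives
\begin{equation}\label{eq:jensen}
\Pi[\log G\mid X]\le\log U-\log I,\qquad
-\log I\le\log\frac1{\Pi(B)}-\int\log L_w\,d\Pi_B .
\end{equation}
The last expression has mean at most $\kappa$; Fubini's theorem applies because
$(\log L_w)_+\le L_w$. In particular $I>0$ almost surely. Finally,
$\E_0\log U\le\log\E_0U\le\log\int\E_wG\,d\Pi$.
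\end{proof}

\subsection{Main results}

The prior draws an integer $J\ge1$ and then $\bth\in\mathbb R^J$, and sets
$w=\bth^T\bxi$. The vector $\bxi$ of $J$ basis functions may change with $J$. We
regard a series as labelled by $(J,\bth)$, and write
$\W_{j,M}=\{J\le j,\ \|\bth\|_\infty\le M\}$. Let $r\in\{2,\infty\}$. In the
following conditions $0\le t_2\le t_1\le1$ and $t_4,K_0\ge0$, and all other
constants are positive.
\begin{enumerate}
\item[(A1)] For large $j$,
$\exp(-c_1j\log^{t_1}j)\le\Pi(J=j)\le\exp(-c_2j\log^{t_2}j)$.
\item[(A2)] If $\|\bth_0\|_\infty\le H$ and $0<\eta\le\eta_0j^{-t_4}$, then
$\Pi(\|\bth-\bth_0\|_2\le\eta\mid J=j)\ge\eta^{c_3j}$. For large $M$ and all $j$,
$\Pi(\|\bth\|_\infty>M\mid J=j)\le j\exp(-c_4M^{t_3})$.
\item[(A3)] For each $j$ there is $\bth_{0,j}\in\mathbb R^j$ with
$\|\bth_{0,j}\|_\infty\le H$ and $\|w_0-\bth_{0,j}^T\bxi\|_r\le C_1j^{-\alpha}$.
Also $\|\bth_1^T\bxi-\bth_2^T\bxi\|_r\le C_2j^{K_0}\|\bth_1-\bth_2\|_2$ for
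$\bth_1,\bth_2\in\mathbb R^j$.
\item[(A4)] If $\|w-w_0\|_r\le\eta_1$, then
$n^{-1}\sum_{i=1}^nK(p_{i,w_0},p_{i,w})\le C_3\|w-w_0\|_r^2$.
\end{enumerate}
We shall also assume, for $w_1,w_2$ in a specified set, that
\begin{equation}\label{eq:modulus}
\rho_n(w_1,w_2)\le C_4n^{a_3}\|w_1-w_2\|_r^{a_4}
\quad\text{whenever }\|w_1-w_2\|_r\le\eta_1 .
\end{equation}

\begin{remark}
These are the conditions of \citet{SG2014}, who in addition impose (A4) on $V$.
They state (A2) for sufficiently small $\eta$. A threshold independent of $j$ is
the case $t_4=0$; allowing $t_4>0$ is weaker, and is needed for normal
coefficients. The $\alpha$-H\"older smoothness of $w_0$ enters only through (A3).
\end{remark}

\begin{theorem}\label{thm:risk}
Assume (A1)--(A4), and let \eqref{eq:modulus} hold on $\W=\W_{n,\,n^{1/t_3}}$. Then
\[
\E_0\Pi[\rho_n^2(w_0,w)\mid X]\lesssim\delta_n^2,\qquad
\delta_n=n^{-\alpha/(2\alpha+1)}(\log n)^{\alpha/(2\alpha+1)+(1-t_2)/2}.
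\]
\end{theorem}

\begin{proof}
Put $j_n=\lceil(n/\log n)^{1/(2\alpha+1)}\rceil$, so that
$n\delta_n^2\asymp j_n\log^{2-t_2}n$. In Lemma~\ref{lem:change} take
\[
B=\{J=j_n,\ \|\bth-\bth_{0,j_n}\|_2\le j_n^{-\alpha-K_0-t_4}\}.
\]
By (A1) and (A2), $-\log\Pi(B)\lesssim j_n\log n$. By (A3) and (A4),
$\sum_iK(p_{i,w_0},p_{i,w})\lesssim nj_n^{-2\alpha}\le j_n\log n$ on $B$. Hence
$\kappa\lesssim j_n\log n$.

For each $j\le n$, partition $[-n^{1/t_3},n^{1/t_3}]^j$ into at most
$(3n^{\gamma+1/t_3})^j$ cubes of side at most $n^{-\gamma}$. Choose one parameter
from each cube, and let $[w]$ be the one chosen from the cube of $w\in\W$. By
(A3), $\|w-[w]\|_r\le C_2n^{K_0+1/2-\gamma}$. So by \eqref{eq:modulus} we can fix
$\gamma$ such that $n\rho_n^2(w,[w])\le1$ on $\W$. With $\lambda=\gamma+1/t_3+1$,
at most $2^{-j}n^{\lambda j}$ chosen parameters $v$ have dimension $J(v)=j$.
Therefore, by Lemma~\ref{lem:F}, the sum over all chosen parameters
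\[
S=\sum_vn^{-\lambda J(v)}\,e^{n\rho_n^2(w_0,v)/4}/F_v
\]
satisfies $\E_0S\le1$. The logarithm of the term $v=[w]$ is at most
$\log S\le S$. Now use $\rho_n^2(w_0,w)\le2\rho_n^2(w_0,[w])+2/n$ on $\W$, and
$\rho_n^2\le2$ off $\W$. We obtain, for every $w$,
\begin{equation}\label{eq:pointwise}
\frac n8\rho_n^2(w_0,w)\le1+S+\Ind_{\W}\log F_{[w]}
+\lambda(\log n)\,J\Ind_{\W}+n\Ind_{\W^c}.
\end{equation}
We apply Lemma~\ref{lem:change} once for each of the last three terms. In each
case $G=1$ outside the set indicated.
\begin{enumerate}
\item[(i)] Let $G=F_{[w]}$ on $\W$. Then $|\log G|\le\sum_v|\log F_v|$, which is
integrable since $F_v\le2^n$ and $\E_0(1/F_v)\le1$. Lemma~\ref{lem:F} gives
$\E_wG\le e$, so
\[
\E_0\Pi[\Ind_\W\log F_{[w]}\mid X]\le\kappa+1 .
\]
\item[(ii)] Let $G=\exp(\frac12c_2J\log^{t_2}j_n)$ on $\{j_n\le J\le n\}$. By
(A1), $\int G\,d\Pi\le1+\sum_{j\ge j_n}e^{-c_2j/2}\le2$, so
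\[
\E_0\Pi[J\Ind_\W\mid X]\le j_n+\frac{2(\kappa+1)}{c_2\log^{t_2}j_n}
\lesssim j_n\log^{1-t_2}n .
\]
\item[(iii)] By (A1) and (A2),
$\Pi(\W^c)\le\sum_{j>n}e^{-c_2j}+ne^{-c_4n}\le e^{-cn}$ for some $c>0$. Let
$G=e^{cn}$ on $\W^c$. Then $\int G\,d\Pi\le2$, so
\[
n\,\E_0\Pi(\W^c\mid X)\le(\kappa+1)/c .
\]
\end{enumerate}
Thus the right side of \eqref{eq:pointwise} has expected posterior mean
$\lesssim j_n\log^{2-t_2}n\asymp n\delta_n^2$.
\end{proof}

Theorem~2 of \citet{SG2014} is phrased through five sequences linked by rate
inequalities. It follows from Theorem~\ref{thm:risk}, because these inequalities
force $\epsilon_n\gtrsim\delta_n$.

\begin{theorem}\label{thm:SG}
Let $p_{i,w}$, $i=1,2,\ldots$, be given, and assume (A1)--(A4). Let
$\epsilon_n\ge\eb>0$ with $\epsilon_n\to0$ and $n\eb^2\to\infty$. Suppose that
$J_n,\Jb\ge2$ and $M_n>0$ satisfy, for some $b,C_0>0$,
\begin{gather}
bn\eb^2\le J_n\log^{t_2}J_n,\qquad\log J_n+n\eb^2\le M_n^{t_3},\label{eq:r1}\\
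J_n\{(K_0+1)\log J_n+\log M_n+C_0\log n\}\le n\epsilon_n^2,\label{eq:r2}\\
\Jb^{-\alpha}\le\eb,\qquad
\Jb\{c_1\log^{t_1}\Jb+c_3K_0\log\Jb+c_3\log(1/\eb)\}\le2n\eb^2,\label{eq:r3}
\end{gather}
and that \eqref{eq:modulus} holds on $\W_{J_n,M_n}$. Then
$\E_0\Pi[\rho_n^2(w_0,w)\mid X]\lesssim\epsilon_n^2$. In particular, the posterior
contracts at the rate $\epsilon_n$ relative to $\rho_n$.
\end{theorem}

\begin{proof}
By \eqref{eq:r3}, $\eb^{(2\alpha+1)/\alpha}\gtrsim n^{-1}\log(1/\eb)$. Hence
$\eb\gtrsim(\log n/n)^{\alpha/(2\alpha+1)}$, since either $\eb$ exceeds this value
or $\log(1/\eb)\gtrsim\log n$. That is, $n\eb^2\gtrsim j_n\log n$. As
$M_n\to\infty$, \eqref{eq:r2} gives $C_0J_n\log n\le n\epsilon_n^2$, and so
$J_n\le n$. By \eqref{eq:r1},
\[
n\epsilon_n^2\gtrsim J_n\log n\gtrsim n\eb^2\log^{1-t_2}n\gtrsim n\delta_n^2 .
\]
To extend \eqref{eq:modulus} to $\W$, we use it at the later sample size $N=n^k$,
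for a fixed integer $k>2(2\alpha+1)$. Since $N\bar\epsilon_N^2/n^2\to\infty$,
\eqref{eq:r1} gives $J_N^2\ge n^2$ and $M_N^{t_3}\ge n$. Thus
$\W\subset\W_{J_N,M_N}$. Also $n\rho_n^2\le N\rho_N^2$, so \eqref{eq:modulus} holds
on $\W$ with $k(a_3+1/2)$ in place of $a_3$. Now apply Theorem~\ref{thm:risk} and
Markov's inequality.
\end{proof}

This completes the proof of the contraction theorem. The next two remarks cover
common variants of its statement.

\begin{remark}\label{rem:fixed}
If (A4) also holds for $V$, then $R_n$ can be replaced by a large constant. Put
$\tau=j_n\log n$. The variable $\int\log L_w\,d\Pi_B$ in \eqref{eq:jensen} is a sum
of independent terms, with variance at most
$\sup_B\sum_iV(p_{i,w_0},p_{i,w})\lesssim\tau$. By the inequalities of Chebyshev
and Markov, with probability tending to one we have $-\log I\le\kappa+\tau$,
$S\le\tau$, and $U\le e^\tau$ for each of the three functions $G$. On this event
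\[
\Pi(\log G>\kappa+3\tau\mid X)\le e^{-\kappa-3\tau}U/I\le e^{-\tau}.
\]
Outside these three posterior events, the right side of \eqref{eq:pointwise} is
$\lesssim n\delta_n^2$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:risk} allows the densities to change with $n$. If they do, and
\eqref{eq:modulus} is known only on $\W_{J_n,M_n}$, run its proof with
$\W'=\W\cap\W_{J_n,M_n}$ in place of $\W$. Steps (i) and (ii) give
$\E_0\Pi[\rho_n^2(w_0,w)\Ind_{\W'}\mid X]\lesssim\delta_n^2$. The argument of (iii)
gives $\E_0\Pi(w\notin\W'\mid X)\le(\kappa+1)/t$ whenever
$\Pi(w\notin\W')\le e^{-t}$. Since $\kappa\lesssim n\eb^2$, contraction at the rate
$\epsilon_n$ follows under the usual condition that, for every $b$,
$\Pi(\W_{J_n,M_n}^c)\le e^{-bn\eb^2}$ eventually. In the setting of
Remark~\ref{rem:fixed}, one large $b$ is enough.
\end{remark}

\section{Density estimation}\label{sec:density}

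Let the observations be i.i.d.\ on $(0,1)$ with density $p_w=e^w/\int_0^1e^w$.

\begin{corollary}
Assume (A1)--(A3) with $r=\infty$. Then
$\E_0\Pi[h^2(p_{w_0},p_w)\mid X]\lesssim\delta_n^2$.
\end{corollary}

\begin{proof}
Let $u=\|w_1-w_2\|_\infty$ and $z=\log(p_{w_2}/p_{w_1})$, so that $|z|\le2u$. Then
$h^2(p_{w_1},p_{w_2})\le K(p_{w_1},p_{w_2})=\int p_{w_1}(e^z-1-z)\le2u^2e^{2u}$.
This gives (A4) and \eqref{eq:modulus}, and Theorem~\ref{thm:risk} applies.
\end{proof}

\section{Regression models}\label{sec:reg}

Let $X_i\sim\mathrm N(w(Z_i),\sigma^2)$, with $\sigma$ known and with fixed
covariates $Z_i$ that may change with $n$.

\begin{corollary}
Assume (A1)--(A3) with $r=\infty$. Then
$\E_0\Pi[\rho_n^2(w_0,w)\mid X]\lesssim\delta_n^2$.
\end{corollary}

\begin{proof}
Here $h^2(p_{i,w_1},p_{i,w_2})\le K(p_{i,w_1},p_{i,w_2})
\le\|w_1-w_2\|_\infty^2/(2\sigma^2)$, so Theorem~\ref{thm:risk} applies again.
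\end{proof}

\appendix
\section*{Appendix: The sieve estimates}

Let $d$ be a metric with
$d(\bth_1^T\bxi,\bth_2^T\bxi)\le a(j)\|\bth_1-\bth_2\|_2$ on $\mathbb R^j$, where
$a$ is positive and increasing. Let $D(\epsilon,T,d)$ be the largest size of a
subset of $T$ whose points are at least $\epsilon$ apart. Suppose that
$\|\bth_{0,j}\|_\infty\le H$ and $d(w_0,\bth_{0,j}^T\bxi)\le e(j)$ for all $j$,
where $e$ is nonnegative and strictly decreasing. The following is Theorem~1 of
\citet{SG2014}, with the corrections described after the proof.

\begin{theorem}\label{thm:sieve}
Assume (A1) and (A2). Let $\epsilon_n\ge\eb>0$ with $\epsilon_n\to0$ and
$n\eb^2\to\infty$. Suppose that integers $J_n,\Jb$ and numbers $M_n>0$ satisfy,
for some $a_1>1$ and $a_2,b,C_0>0$,
\begin{gather*}
J_n\{\log J_n+\log a(J_n)+\log M_n+C_0\log n\}\le n\epsilon_n^2,\\
e(\Jb)\le\eb,\qquad c_1\Jb\log^{t_1}\Jb+c_3\Jb\log\{2a(\Jb)/\eb\}\le a_2n\eb^2,\\
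n\eb^2=o(J_n\log^{t_2}J_n),\qquad J_ne^{-c_4M_n^{t_3}}\le(a_1-1)e^{-bn\eb^2}.
\end{gather*}
Suppose that the radius $\eb/\{2a(\Jb)\}$ is small enough for (A2) at $j=\Jb$,
which is automatic if $t_4=0$. Then, for large $n$,
\begin{gather*}
\log D(n^{-C_0},\W_{J_n,M_n},d)\le n\epsilon_n^2,\qquad
\Pi(\W_{J_n,M_n}^c)\le a_1e^{-bn\eb^2},\\
-\log\Pi\{d(w_0,w)\le e(\Jb)+\eb/2\}\le a_2n\eb^2 .
\end{gather*}
\end{theorem}

\begin{proof}
The hypotheses force $J_n,\Jb,M_n\to\infty$. Put $x=M_na(J_n)n^{C_0}\ge1$, and cut
each side of $[-M_n,M_n]^j$, $j\le J_n$, into $\lfloor2x\sqrt{J_n}\rfloor+1$ equal
parts. The resulting cubes have $d$-diameter less than $n^{-C_0}$. Once
$J_n\ge36$, their total number is at most
$J_n(3x\sqrt{J_n})^{J_n}\le(xJ_n)^{J_n}\le e^{n\epsilon_n^2}$. This proves the first
bound. For the second, add
$\Pi(J>J_n)\lesssim\exp(-c_2J_n\log^{t_2}J_n)=o(e^{-bn\eb^2})$ to the bound
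$J_ne^{-c_4M_n^{t_3}}$ from (A2). The event in the third bound contains
$\{J=\Jb,\ \|\bth-\bth_{0,\Jb}\|_2\le\eb/(2a(\Jb))\}$, to which (A1) and (A2) apply.
\end{proof}

\begin{remark}
\citet{SG2014} leave $b$ unspecified in their conclusion; their hypothesis and
proof have $b=1$. They print the radius $\eb$ in the last bound, while their proof
gives $2\eb$. Our radius is at most $3\eb/2$, and at most $\eb$ if
$e(\Jb)\le\eb/2$.

The printed radius can fail. Take an orthonormal basis, the $L_2$-distance,
$a(j)=j$, $\Pi(J=j)=2^{-j}$ and independent standard normal coefficients. Let
$m_k=2^{5^k}$ for $k\ge0$. Choose $w_0$ with nonzero coefficients only at
$m_1,m_2,\ldots$, so that its distance $u(j)$ from the span of the first $j$ basis
functions is $m_k^{-1/10}$ for $m_k\le j<m_{k+1}$. Put
$e(j)=u(j)+e^{-j^5}$, $\Jb=\lfloor n^{1/5}\rfloor$ and $\eb=e(\Jb)$. Then
$n^{-1/50}\le\eb\lesssim n^{-1/250}$, and the hypotheses hold for large $n$ with
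$J_n=\lceil n\eb\rceil$, $M_n=n$ and $\epsilon_n=\eb^{1/4}$. For $n=m_{k+1}$ we
have $\eb=u(m_k)+e^{-n}$, and $d^2(w_0,w)\ge u(m_k)^2+\theta_1^2$ when $J<n$. So
$d(w_0,w)\le\eb$ requires $J\ge n$ or $\theta_1^2\le3e^{-n}$. Hence
$-\log\Pi\{d(w_0,w)\le\eb\}\gtrsim n$, which is not $O(n\eb^2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Arbel et~al.(2013)]{AGR2013}
J.~Arbel, G.~Gayraud, and J.~Rousseau.
Bayesian optimal adaptive estimation using a sieve prior.
\emph{Scandinavian Journal of Statistics}, 40:549--570, 2013.

\bibitem[Baraud and Birg\'e(2018)]{BB2018}
Y.~Baraud and L.~Birg\'e.
Rho-estimators revisited: general theory and applications.
\emph{The Annals of Statistics}, 46:3767--3804, 2018.

\bibitem[Barron and Cover(1991)]{BC1991}
A.~R. Barron and T.~M. Cover.
Minimum complexity density estimation.
\emph{IEEE Transactions on Information Theory}, 37:1034--1054, 1991.

\bibitem[Birg\'e(2013)]{Birge2013}
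L.~Birg\'e.
Robust tests for model selection.
In \emph{From Probability to Statistics and Back}, IMS Collections 9,
pages 47--64, 2013.

\bibitem[Birg\'e(2015)]{Birge2015}
L.~Birg\'e.
About the non-asymptotic behaviour of Bayes estimators.
\emph{Journal of Statistical Planning and Inference}, 166:67--77, 2015.

\bibitem[de~Jonge and van Zanten(2012)]{dJvZ2012}
R.~de~Jonge and H.~van Zanten.
Adaptive estimation of multivariate functions using conditionally Gaussian
tensor-product spline priors.
\emph{Electronic Journal of Statistics}, 6:1984--2001, 2012.

\bibitem[Ghosal et~al.(2000)]{GGV2000}
S.~Ghosal, J.~K. Ghosh, and A.~van~der Vaart.
Convergence rates of posterior distributions.
\emph{The Annals of Statistics}, 28:500--531, 2000.

\bibitem[Ghosal and van~der Vaart(2007)]{GV2007}
S.~Ghosal and A.~van~der Vaart.
Convergence rates of posterior distributions for noniid observations.
\emph{The Annals of Statistics}, 35:192--223, 2007.

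\bibitem[Ghosal and van~der Vaart(2017)]{GV2017}
S.~Ghosal and A.~van~der Vaart.
\emph{Fundamentals of Nonparametric Bayesian Inference}.
Cambridge University Press, 2017.

\bibitem[Le~Cam(1986)]{LeCam1986}
L.~Le~Cam.
\emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem[Modak et~al.(2025)]{MBS2025}
E.~Modak, S.~Balakrishnan, and A.~T. Suresh.
On robust hypothesis testing with respect to the Hellinger distance.
arXiv:2510.16750, 2025.

\bibitem[Rivoirard and Rousseau(2012)]{RR2012}
V.~Rivoirard and J.~Rousseau.
Posterior concentration rates for infinite dimensional exponential families.
\emph{Bayesian Analysis}, 7:311--334, 2012.

\bibitem[Shen and Ghosal(2014)]{SG2014}
W.~Shen and S.~Ghosal.
Adaptive Bayesian procedures using random series priors.
arXiv:1403.0625, 2014.

\bibitem[Shen and Wasserman(2001)]{SW2001}
X.~Shen and L.~Wasserman.
Rates of convergence of posterior distributions.
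\emph{The Annals of Statistics}, 29:687--714, 2001.

\bibitem[Walker(2004)]{Walker2004}
S.~Walker.
New approaches to Bayesian consistency.
\emph{The Annals of Statistics}, 32:2028--2043, 2004.

\bibitem[Walker et~al.(2007)]{WLP2007}
S.~G. Walker, A.~Lijoi, and I.~Pr\"unster.
On rates of convergence for posterior distributions in infinite-dimensional
models. \emph{The Annals of Statistics}, 35:738--746, 2007.

\bibitem[Xing(2008)]{Xing2008}
Y.~Xing.
Convergence rates of posterior distributions for observations without the iid
structure. arXiv:0811.4677, 2008.

\bibitem[Zhang(2006)]{Zhang2006}
T.~Zhang.
From $\varepsilon$-entropy to KL-entropy: analysis of minimum information
complexity density estimation.
\emph{The Annals of Statistics}, 34:2180--2210, 2006.

\end{thebibliography}

\end{document}
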